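# Hypersurfaces of constant mean curvature in regular domains of affine space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb R^{n+1}$ be a proper convex cone, and normalize spacelike hypersurfaces by the affine hypersphere asymptotic to $\partial C$. We prove that every proper $C$-regular domain is smoothly foliated by complete, locally strongly convex hypersurfaces of constant mean curvature. No assumption is made on the dimension, the cone or the data at infinity. Every complete convex spacelike hypersurface of constant positive mean curvature is determined by its curvature and the domain it generates, and convexity is automatic if and only if $\partial C$ is $C^1$ away from the origin. This gives a canonical smooth time function on the affine spacetimes obtained by deforming divisible cones. For $n=2$ the leaves are parallel to the constant Gaussian curvature surfaces of Nie and Seppi.

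## 1. Introduction

Following Li, Simon and Chen [LSC], Nie and Seppi [NS1, NS2, NS3] studied foliations of *$C$-regular domains*, the analogues for a proper convex cone $C\subset\mathbb R^{n+1}$ ($n\ge2$) of domains of dependence in Minkowski space. Their leaves have constant affine Gauss–Kronecker curvature and are the graphs of the Legendre transforms of solutions to

$$\det D^2u=\lambda\det D^2w,\qquad u|_{\partial\Omega}=\varphi,\qquad |Du|\to+\infty\ \text{ at the boundary of }\operatorname{dom}u. \tag{1.1}$$

Here $\Omega\subset\mathbb R^n$ is a bounded section of the dual cone and $\varphi:\partial\Omega\to\mathbb R\cup\{+\infty\}$ encodes the domain. The function $w$ is the support function of a hyperbolic affine hypersphere $W$ asymptotic to $\partial C$, in the sense of Cheng–Yau [CY2] or with Li-normalization. It satisfies

$$w\in C^0(\overline\Omega)\cap C^\infty(\Omega),\qquad D^2w>0,\qquad w|_{\partial\Omega}=0,\qquad |Dw|\to+\infty\ \text{ at }\partial\Omega. \tag{1.2}$$

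A main purpose of such foliations is to provide canonical time functions on quotient spacetimes, for which $\partial\Omega$ and $\varphi$ are usually not smooth. However, (1.1) cannot be solved smoothly in general. For $n\geq3$, solutions can have Pogorelov singularities, even for the round cone and a cocompact group [BF, §3.7]. For $n=2$, the gradient condition can fail [NS1, Prop. E], [NS3, Prop. 8.4]. The cosmological time constructed by Ablondi [A1] is available in every dimension, but its level sets are in general not $C^2$.

In this paper we extend the two-dimensional theory in a direction where neither obstruction occurs. The hypersphere $W$ assigns to a spacelike hypersurface a normal field $N$ with values in $W$, and hence a mean curvature $H=\frac1n\operatorname{tr}dN$. For a graph $t=f(y)$, the constant mean curvature equation is

$$\operatorname{div}\big(Dw(Df)\big)=nH\ \text{ in }\mathbb R^n,\qquad Df(\mathbb R^n)\subset\Omega. \tag{1.3}$$

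When $n=2$, passing to a parallel surface turns (1.3) into the Monge–Ampère equation in (1.1); see Remark 6.3.

### Foliations in all dimensions

We write $f^*$ for the Legendre transform of $f$.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be any bounded convex domain and let $w$ satisfy (1.2). Let $\varphi:\partial\Omega\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous and convex on every segment of $\partial\Omega$, and suppose the convex hull of $\operatorname{dom}\varphi$ meets $\Omega$. Then for every $H>0$, equation (1.3) has a unique smooth convex solution with $f^*|_{\partial\Omega}=\varphi$.*

In geometric terms, we obtain the following.

**Theorem A′** (simplified version of Theorem 3.1). *Let $C\subset\mathbb R^{n+1}$ be any proper convex cone and $W$ its Cheng–Yau hypersphere. Every proper $C$-regular domain $D$ is smoothly foliated by complete, spacelike, locally strongly convex hypersurfaces which generate $D$ and have constant mean curvature relative to $W$. Each value $H\in(0,+\infty)$ occurs exactly once, and the function $1/H$ is concave on $D$.*

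**Corollary B.** *Let $\Gamma$ be a group of volume-preserving affine transformations whose linear parts preserve $C$, acting freely and properly discontinuously on a proper $C$-regular domain $D$. Then the foliation descends to a smooth foliation of $D/\Gamma$ by Cauchy hypersurfaces. Every closed connected spacelike hypersurface of constant mean curvature in $D/\Gamma$ is a leaf.*

This applies to all affine deformations of torsion-free groups dividing a convex cone. By [A1, Theorems I and II], their quotients are exactly the maximal globally hyperbolic affine spacetimes with a compact, locally uniformly convex Cauchy hypersurface.

### Classification

**Theorem C** (simplified version of Theorem 3.2). *Let $W$ be the Cheng–Yau hypersphere of $C$. Every convex solution of (1.3) with $H>0$ is one of those in Theorem A. All solutions with $H>0$ are convex if and only if $\partial C\setminus\{0\}$ is of class $C^1$.*

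For $C^1$ cones, this classifies all complete spacelike hypersurfaces of nonzero constant mean curvature, since $f(y)\mapsto-f(-y)$ changes the sign of $H$. We do not treat $H=0$, nor do we classify the non-convex solutions for the other cones.

### Earlier work and method

For the round cone, convexity is due to Treibergs [T] and the classification by regular domains to Bonsante–Seppi–Smillie [BSS], following [T, CT]. For constant mean curvature foliations of flat Lorentzian spacetimes and their comparison with cosmological time, see [ABBZ]. The normalization by $W$ is classical in relative affine geometry, and Ablondi [A2] uses it to pose and solve an equivariant Minkowski problem.

The Lorentzian proofs rest on the gradient and curvature estimates of Cheng–Yau [CY1] and Bartnik–Simon [BS], which use the Lorentzian metric. Condition (1.2) gives no control on how the equation degenerates at $\partial\Omega$, so we proceed differently. We first construct a *convex* weak supersolution by Perron's method, using a form of the convex envelope argument of Alvarez–Lasry–Lions [ALL]. We then show, in the spirit of Blaschke's rolling theorem, that $f^*-w/(nH)$ is convex. Thus $f^*$ inherits the infinite boundary slope of $w$, and this replaces the gradient estimate.

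### Organization of the paper

Sections 2 and 3 contain the definitions and the precise statements. Section 4 collects facts about Legendre transforms. We construct the foliation in Section 5 and prove uniqueness and convexity in Section 6. In Section 7 we perturb the leaves to obtain smoothness of the foliation and the non-convex examples.

## 2. Relative normalization

Write points of $\mathbb R^{n+1}$ as $(y,t)\in\mathbb R^n\times\mathbb R$, with $v=(0,1)$ in the open cone $C$. Then
$$C=\{t>\sigma(y)\},\qquad \sigma(y)=\max_{x\in\overline\Omega}x\cdot y,$$
for a bounded convex domain $\Omega\ni0$. The hypersurface $\partial C\setminus\{0\}$ is $C^1$ if and only if $\sigma$ is differentiable away from $0$, that is, if and only if $\partial\Omega$ contains no segment.

A hyperplane $t=x\cdot y+c$ is *spacelike* if $x\in\Omega$ and *null* if $x\in\partial\Omega$. A smooth hypersurface is *spacelike* if its tangent hyperplanes are, and *complete* if it is connected and properly embedded. Since slopes are bounded, the vertical projection of a connected, properly immersed spacelike hypersurface is a covering of $\mathbb R^n$. Such a hypersurface is therefore the graph $\operatorname{gr}f$ of a function $f:\mathbb R^n\to\mathbb R$ with $Df\in\Omega$. We call it *convex* if $f$ is.

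**Definition 2.1.** A *unit hypersurface* for $C$ is a graph $W=\operatorname{gr}w^*$, where $w$ satisfies (1.2) and is extended by $+\infty$ outside $\overline\Omega$.

Examples are the Cheng–Yau hypersphere, for which $\det D^2w=(-w)^{-n-2}$, and the hyperspheres with $\alpha$-normalization for $0<\alpha<1+\frac2n$. These exist for every cone [NS3, Theorem 6.1].

The point of $W$ whose tangent hyperplane has slope $x$ is
$$\mathbf N(x)=\big(Dw(x),\ x\cdot Dw(x)-w(x)\big).$$
The *normal field* of a spacelike graph is $N=\mathbf N(Df)$. Its *shape operator* $S=dN$ has matrix $D^2w(Df)\,D^2f$, and its *mean curvature* is
$$H[f]=\tfrac1n\operatorname{tr}\big(D^2w(Df)\,D^2f\big).$$
In particular, $rW=\operatorname{gr}(rw)^*$ has mean curvature $1/r$. These notions are preserved when a linear map is applied to both $W$ and the hypersurface.

The next condition is needed only in Section 7.

**Definition 2.2.** $W$ has *bounded geometry* if there are a ball $B\subset\mathbb R^n$ centered at $0$ and linear automorphisms $A_N$, $N\in W$, with the following properties: $A_NN=v$, and $A_NW$ is the graph of a function $h_N$ with
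$$Dh_N(0)=0,\qquad D^2h_N(0)=I,\qquad \sup_N\|h_N\|_{C^m(B)}<\infty\ \text{ for all }m.$$

The Cheng–Yau hypersphere of any cone has bounded geometry. Indeed, it is linearly covariant up to scaling, the projective group acts cocompactly on pointed properly convex domains [Be], and all derivatives of the Cheng–Yau solution depend continuously on the pointed domain [BH, §3].

## 3. $C$-regular domains and their foliations

A *$C$-regular domain* is the nonempty interior of an intersection of upper half-spaces bounded by null hyperplanes. A hypersurface *generates* the domain obtained from all such half-spaces that contain it. A domain is *proper* if it contains no line. We call it *admissible* if it lies above some spacelike hyperplane. Proper domains are admissible (see Section 4).

**Theorem 3.1** (extended version of Theorems A and A′). *Let $W$ be a unit hypersurface for $C$ and $D$ an admissible $C$-regular domain. For each $s>0$ there is a unique complete convex spacelike hypersurface $\Sigma_s$ of mean curvature $1/s$ which generates $D$. Moreover:*

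1. *The $\Sigma_s$ partition $D$, and the function $T:D\to(0,+\infty)$ equal to $s$ on $\Sigma_s$ is concave.*
2. *$\Sigma_s$ lies between $\partial(D+\frac snW)$ and $\partial(D+sW)$.*
3. *If $D$ is proper, then $\Sigma_s$ is locally strongly convex.*
4. *If $D$ lies above a translate of every spacelike hyperplane, then the distance from $X\in\Sigma_s$ to $\partial D$ tends to $0$ as $X\to\infty$.*
5. *If $W$ has bounded geometry, then $T$ is a smooth submersion.*

**Theorem 3.2** (extended version of Theorem C). *Let $W$ be a unit hypersurface for $C$, and let $s>0$.*

1. *Every complete convex spacelike hypersurface of mean curvature $1/s$ generates an admissible domain.*
2. *If $\partial C\setminus\{0\}$ is $C^1$, then every complete spacelike hypersurface of mean curvature $1/s$ is convex.*
3. *If $\partial C\setminus\{0\}$ is not $C^1$ and $W$ has bounded geometry, then there is a non-convex complete spacelike hypersurface of mean curvature $1/s$.*

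## 4. Legendre transformation

We recall the dictionary of [NS3, §5]. A $C$-regular domain other than $\mathbb R^{n+1}$ has the form
$$D=\{t>f_0(y)\},\qquad f_0(y)=\max_{p\in\partial\Omega}\big(p\cdot y-\varphi(p)\big),$$
with $\varphi$ lower semicontinuous and convex on segments of $\partial\Omega$. Put $\psi=f_0^*$. This is the largest lower semicontinuous convex function with $\psi\le\varphi$ on $\partial\Omega$. It equals $\varphi$ on $\partial\Omega$, and $\operatorname{dom}\psi$ is the convex hull of $\operatorname{dom}\varphi$.

The domain $D$ is admissible if and only if $\operatorname{dom}\psi$ meets $\Omega$, and proper if and only if $\operatorname{dom}\psi$ has nonempty interior. A graph $\operatorname{gr}f$ generates $D$ if and only if $f^*=\psi$ on $\partial\Omega$. So Theorem 3.1 contains Theorem A, where we may assume $0\in\Omega$ after adding a linear function to $f$.

**Lemma 4.1.** *Let $k$ be lower semicontinuous and convex, with $\operatorname{dom}k\subset\overline\Omega$ and $\operatorname{dom}k\cap\Omega\ne\emptyset$. Let $\theta>0$, $u=k+\theta w$ and $f=u^*$. Then $f\in C^{1,1}_{\rm loc}(\mathbb R^n)$ and $Df\in\Omega$. For $x=Df(y)$ and all $z\in\overline\Omega$,*
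$$u(z)-u(x)-y\cdot(z-x)\ \ge\ \theta\big(w(z)-w(x)-Dw(x)\cdot(z-x)\big). \tag{4.1}$$
*Furthermore, $\operatorname{gr}f$ is touched from above at each point by a translate of $\theta W$.*

*Proof.* Let $x\in\partial f(y)$, so that $x$ minimizes $z\mapsto u(z)-y\cdot z$. Suppose $x\in\partial\Omega$, and move from $x$ towards a point of $\operatorname{dom}k\cap\Omega$. The difference quotients of $k$ are bounded above by convexity. Those of $w$ tend to $-\infty$, since gradient blowup is equivalent to infinite inner slope [NS3, §5]. This contradicts minimality.

Hence $x\in\Omega$ and $y-\theta Dw(x)\in\partial k(x)$, which is (4.1). Adding (4.1) for two pairs $(x,y)$ and $(x',y')$ gives
$$(y-y')\cdot(x-x')\ge\theta\big(Dw(x)-Dw(x')\big)\cdot(x-x').$$
So $\partial f$ is single-valued and $f$ is $C^1$. As $D^2w>0$, the same inequality shows that $Df$ is locally Lipschitz. Finally, (4.1) bounds $u$ below by $\theta w$ plus an affine function, with equality at $x$. Taking Legendre transforms gives the last assertion. ∎

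For $r>0$ set
$$b_r(y):=(\psi+rw)^*(y)=\inf_z\big(f_0(z)+(rw)^*(y-z)\big). \tag{4.2}$$
Its graph is $\partial(D+rW)$, and $f_0\le b_r\le f_0+r\|w\|_\infty$. If $D$ is not admissible, then $b_r=f_0$. If $D$ is admissible, then
$$b_r>f_0,\qquad\text{and}\qquad b_r\to+\infty\ \text{ pointwise as }r\to+\infty. \tag{4.3}$$
To see the strict inequality, note that $\partial f_0(y)$ always contains a point of $\partial\Omega$. If $b_r(y)=f_0(y)$, that point would also lie in $\partial b_r(y)$, contrary to Lemma 4.1.

**Lemma 4.2.** *Let $D$ be admissible and let $f$ be as in Lemma 4.1, with $f_0\le f\le b_r$. For $\delta>0$ there is a compact set $K\subset\Omega$, depending only on $w,\theta,r,\delta$, such that $Df(y)\in K$ whenever $b_r(y)-f_0(y)\ge\delta$.*

*Proof.* Put $x=Df(y)$ and $z=Db_r(y)$. Then
$$b_r(y)=z\cdot y-\psi(z)-rw(z)\le f_0(y)-rw(z).$$
So $-w(z)\ge\delta/r$, and $\Omega$ contains a ball $B(z,\rho)$ with $\rho$ depending only on $w,r,\delta$. The tangent affine function of $w$ at $x$ is nonpositive on this ball. Hence the right side of (4.1) is at least $\theta(\rho|Dw(x)|-\|w\|_\infty)$. Since $u\le\psi$, the left side is
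$$u(z)-y\cdot z+f(y)\le\psi(z)-y\cdot z+b_r(y)=-rw(z)\le r\|w\|_\infty.$$
Thus $|Dw(x)|$ is bounded, and (1.2) gives the claim. ∎

## 5. Construction of the foliation

Throughout this section $D$ is admissible.

**Theorem 5.1.** *There are smooth solutions $f_s$ of (1.3) with $H=1/s$, for all $s>0$, such that $(y,s)\mapsto f_s(y)$ is convex. The function $u_s=f_s^*$ has the properties*
$$u_s-\tfrac snw\ \text{ is convex},\qquad \psi+sw\le u_s\le\psi+\tfrac snw. \tag{5.1}$$

We first prove two lemmas on supersolutions. Call $g:\mathbb R^n\to\mathbb R$ *achronal* if $g(y)-g(y')\le\sigma(y-y')$ for all $y,y'$. Equivalently, $g$ is Lipschitz with $Dg\in\overline\Omega$ almost everywhere.

An achronal $g$ is an *$s$-supersolution* if $H[\eta](y)\le1/s$ whenever a smooth function $\eta$ touches $g$ locally from below at $y$ and $Dη(y)\in\Omega$. Nothing is required when $D\eta(y)\in\partial\Omega$.

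Since $\Omega$ is open, the usual stability arguments [CIL] apply. The class is closed under translations, finite minima and locally uniform limits. By equicontinuity, it is also closed under arbitrary infima that are finite. The last assertion of Lemma 4.1 shows that $b_s$ is an $s$-supersolution.

**Lemma 5.2.** *Let $g_i$ be an $s_i$-supersolution for $i=1,2$. If*
$$g(y)=\inf_{y_1+y_2=y}\big(g_1(y_1)+g_2(y_2)\big)$$
*is finite, then $g$ is an $(s_1+s_2)$-supersolution.*

*Proof.* Clearly $g$ is achronal. Let $\eta$ touch $g$ from below at $\bar y$, with $p=D\eta(\bar y)\in\Omega$, and put $Q=D^2\eta(\bar y)$. Take a minimizing sequence $y_1^j+y_2^j=\bar y$. Along a subsequence, $g_i(y_i^j+\cdot)-g_i(y_i^j)$ converges locally uniformly to an $s_i$-supersolution $\hat g_i$, and
$$\hat g_1(z_1)+\hat g_2(z_2)\ge g(\bar y+z_1+z_2)-g(\bar y).$$
So $\hat g_1(z_1)+\hat g_2(z_2)-\eta(\bar y+z_1+z_2)$ has a local minimum at $(0,0)$.

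By the theorem on sums [CIL, Theorem 3.2], for each $\varepsilon>0$ there are symmetric matrices $Y_i$, with $(p,Y_i)$ in the closed second-order subjet of $\hat g_i$ at $0$, such that
$$Y_1(z_1,z_1)+Y_2(z_2,z_2)\ge(Q-2\varepsilon Q^2)(z_1+z_2,z_1+z_2)\quad\text{for all }z_1,z_2.$$
Choosing $z_i=s_iz$ gives $s_1^2Y_1+s_2^2Y_2\ge(s_1+s_2)^2(Q-2\varepsilon Q^2)$. As $p\in\Omega$, we also have $\operatorname{tr}(D^2w(p)Y_i)\le n/s_i$. Taking traces against $D^2w(p)$ and letting $\varepsilon\to0$ yields $\operatorname{tr}(D^2w(p)Q)\le n/(s_1+s_2)$. ∎

**Lemma 5.3.** *If $f$ is a convex $s$-supersolution and $u=f^*$, then $u-\frac snw$ is convex on $\operatorname{dom}u\subset\overline\Omega$.*

*Proof.* Otherwise, for some $0<\theta<s/n$, the function $u-\theta w$ lies somewhere above its chord on a segment of $\operatorname{dom}u$. This segment is not contained in $\partial\Omega$, where $w=0$, so its relative interior lies in $\Omega$. Let $e$ be its direction. Since $u$ is continuous on the segment, the excess over the chord has an interior maximum point $x$.

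Fix $\theta<\theta'<s/n$ and put $m=\theta'D^2w(x)(e,e)$. For some $a\in\mathbb R$ and $\tau_0>0$,
$$u(x+\tau e)\le u(x)+a\tau+\tfrac m2\tau^2\qquad(|\tau|\le\tau_0).$$
It follows that for all $y$,
$$f(y)-x\cdot y+u(x)\ge q(e\cdot y-a),\qquad\text{where }q(r):=\max_{|\tau|\le\tau_0}\big(\tau r-\tfrac m2\tau^2\big).$$
The function $q$ increases with $|r|$ and equals $r^2/(2m)$ near $0$.

The left side has infimum $0$, by the definition of $u(x)$. Along a minimizing sequence $y_j$ we therefore have $e\cdot y_j\to a$. A subsequence of $f(y_j+\cdot)-f(y_j)$ converges to an $s$-supersolution $\hat f$ with
$$\hat f(0)=0,\qquad \hat f(z)\ge x\cdot z+q(e\cdot z).$$
Using the right side as a test function gives $D^2w(x)(e,e)/m\le n/s$. This says $\theta'\ge s/n$, a contradiction. ∎

*Proof of Theorem 5.1.* Define
$$f_s=\inf\{g:\ g\text{ is an $s$-supersolution and }g\ge f_0\}.$$
This is an $s$-supersolution, and $f_0\le f_s\le b_s$.

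**Step 1: convexity.** Let $s=\lambda_1s_1+\lambda_2s_2$, where $\lambda_i>0$ and $\lambda_1+\lambda_2=1$. The function $\lambda_if_{s_i}(\cdot/\lambda_i)$ is a $\lambda_is_i$-supersolution. Consider
$$g(y)=\inf\{\lambda_1f_{s_1}(y_1)+\lambda_2f_{s_2}(y_2):\ \lambda_1y_1+\lambda_2y_2=y\}.$$
It satisfies $g\ge f_0$ because $f_0$ is convex, and it is an $s$-supersolution by Lemma 5.2. Hence $f_s\le g$, which is joint convexity in $(y,s)$.

**Step 2: spacelikeness.** From $f_0\le f_s\le b_s$ we get $\psi+sw\le u_s\le\psi$. By Lemma 5.3, the function $k=u_s-\frac snw$, extended by $+\infty$, is convex. It is lower semicontinuous and equals $\psi$ on $\partial\Omega$, so $k\le\psi$. This proves (5.1).

Since $\operatorname{dom}k=\operatorname{dom}\psi$ meets $\Omega$, Lemma 4.1 shows that $f_s\in C^{1,1}_{\rm loc}$ and $Df_s\in\Omega$. Also $f_s\ge b_{s/n}>f_0$ by (4.3).

**Step 3: the equation.** At almost every point $\bar y$, the function $f_s$ has a second-order Taylor polynomial $P$. The supersolution property gives $H[P](\bar y)\le1/s$. Suppose the inequality is strict, and put $\eta=P+\varepsilon|y-\bar y|^2$. For small $\varepsilon$ and a small closed ball $B$ around $\bar y$, we have
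$$D\eta\in\Omega,\quad H[\eta]<1/s,\quad \eta>f_0\ \text{ on }B,\qquad \eta>f_s\ \text{ on }\partial B.$$
For small $\delta>0$, replacing $f_s$ by $\min(f_s,\eta-\delta)$ in $B$ produces an $s$-supersolution above $f_0$ which is smaller at $\bar y$. This is impossible.

Thus $H[f_s]=1/s$ almost everywhere. The coefficient matrix $D^2w(Df_s)$ is positive definite and locally Lipschitz. So $f_s$ is smooth by linear elliptic regularity and bootstrapping [GT, Theorem 9.19]. ∎

*Proof of existence and parts (1)–(4) of Theorem 3.1.* Put $\Sigma_s=\operatorname{gr}f_s$. By (5.1), it generates $D$ and satisfies (2).

For fixed $y$, the convex function $s\mapsto f_s(y)-f_0(y)$ is positive. It tends to $0$ as $s\to0$ and to $+\infty$ as $s\to+\infty$, by (4.3). It is therefore an increasing homeomorphism of $(0,+\infty)$, and the $\Sigma_s$ partition $D$. The set
$$\{(y,t,s):\ 0<s\le T(y,t)\}=\{(y,t,s):\ s>0,\ t\ge f_s(y)\}$$
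is convex, so $T$ is concave. This proves (1).

For (3) we use the constant rank theorem of Korevaar–Lewis [KL]. It states in particular that a smooth convex solution of $a^{ij}(Df)f_{ij}=\text{const}>0$ on a connected domain, with $(a^{ij})$ smooth and positive definite, has Hessian of constant rank. If this rank is less than $n$ for $f_s$, each nonempty fibre of $Df_s$ is a submanifold of positive dimension without boundary. The fibre is also closed and convex, so it is an affine subspace. Then $\Sigma_s$ contains a line, and $D$ is not proper.

For (4), the hypothesis says $\Omega\subset\operatorname{dom}\psi$. So $u_s$ is locally Lipschitz in $\Omega$, and $x=Df_s(y)$ tends to $\partial\Omega$ as $y\to\infty$. By (5.1), $0<f_s(y)-f_0(y)\le-sw(x)\to0$. ∎

## 6. Uniqueness and convexity

We compare an arbitrary solution with the convex ones just constructed. Neither convexity of $g$ nor a bound on its curvature is needed in the next statement.

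**Proposition 6.1.** *Let $D$ be admissible and let $g$ solve (1.3) with $H=1/s$. If $f_0\le g\le b_r$ for some $r$, then $g=f_s$.*

*Proof.* Let $s'>s$ and $f=f_{s'}$, and enlarge $r$ so that $r\ge s'$. The function $g-f$ is bounded. Suppose its supremum is $2\delta>0$, and let $y_j$ maximize $g-f-|y|^2/j$. At these points,
$$g-f\to2\delta,\qquad Dg-Df\to0,\qquad D^2g\le D^2f+\tfrac2jI.$$
For large $j$ we have $b_r(y_j)-f_0(y_j)\ge\delta$. By Lemma 4.2, $Df(y_j)$ stays in a compact subset of $\Omega$. Convexity and the equation for $f$ then bound $D^2f(y_j)$. Consequently, at $y_j$,
$$\frac ns\le\operatorname{tr}\Big(D^2w(Dg)\big(D^2f+\tfrac2jI\big)\Big)=\frac n{s'}+o(1),$$
a contradiction. So $g\le f_{s'}$ for $s'>s$. The same argument applied to $f_{s'}-g$ gives $f_{s'}\le g$ for $s'<s$. Now let $s'\to s$. ∎

The regularity of the cone enters only through the following lemma.

**Lemma 6.2.** *Let $\operatorname{gr}g$ be a complete spacelike hypersurface and $D$ the domain it generates, possibly $\mathbb R^{n+1}$. Suppose that $g$ is convex or that $\partial C\setminus\{0\}$ is $C^1$. Then $(P+\overline C)\cap\{t\le g(y)\}$ is compact for every $P\in D$.*

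*Proof.* Translate $P$ to the origin. If the set is not compact, there are $y_j\to\infty$ with $g(y_j)\ge\sigma(y_j)$. By achronality, $g\ge\sigma$ on the segment $[0,y_j]$. In the limit we obtain a unit vector $e$ with
$$g(\tau e)\ge\tau\sigma(e)\qquad\text{for all }\tau\ge0.$$

If $\sigma$ is differentiable at $e$, then $p=D\sigma(e)\in\partial\Omega$, and
$$g(y)\ge g(\tau e)-\sigma(\tau e-y)\ge\sigma(\tau e)-\sigma(\tau e-y)\longrightarrow p\cdot y\qquad(\tau\to+\infty).$$

If $g$ is convex, separate the open convex set $\{t>g\}$ from the ray $\{(\tau e,\tau\sigma(e)):\tau\ge0\}$. This gives $g(y)\ge p\cdot y+c$ with $c\ge0$ and $p\cdot e\ge\sigma(e)$. Achronality forces $p\in\overline\Omega$, and hence $p\in\partial\Omega$.

In both cases $\operatorname{gr}g$ lies above a null hyperplane through $P$. So $P\notin D$, a contradiction. ∎

*Proof of uniqueness in Theorem 3.1 and of parts (1) and (2) of Theorem 3.2.* Let $g$ solve (1.3) with $H=1/s$, assume one of the hypotheses of Lemma 6.2, and let $D$ be the domain generated by $\operatorname{gr}g$. As is done with hyperboloids in Minkowski space (see [BSS]), we compare $\operatorname{gr}g$ with translates of $rW$.

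Let $P\in D$ and $r>s$, and write $P+rW=\operatorname{gr}h$. This graph lies in $P+C$, so $\{g\ge h\}$ is compact by Lemma 6.2. If $g-h$ were positive somewhere, it would attain its maximum, and there we would have $1/s=H[g]\le H[h]=1/r$. So $g\le h$.

As $P\in D$ is arbitrary, $D\ne\mathbb R^{n+1}$, and (4.2) gives $f_0\le g\le b_r$. If $D$ were not admissible, we would get $g=f_0$, which is not spacelike. Hence $D$ is admissible, and $g=f_s$ by Proposition 6.1. This proves all three assertions. ∎

**Remark 6.3** (the case $n=2$). Let $D$ be proper. Then $Df_s$ is a diffeomorphism onto the interior $U$ of $\operatorname{dom}\psi$. The eigenvalues $r_1,r_2$ of $(D^2w)^{-1}D^2u_s$ satisfy $1/r_1+1/r_2=2/s$, that is,
$$\big(r_1-\tfrac s2\big)\big(r_2-\tfrac s2\big)=\tfrac{s^2}4.$$
So $k=u_s-\frac s2w$ solves $\det D^2k=\frac{s^2}4\det D^2w$ in $U$. When $W$ is an affine hypersphere, $k$ is the solution given by [NS3, Theorem 8.1]. It may have finite slope at points of $\partial\Omega$, and then the corresponding surface of constant Gaussian curvature is incomplete. Adding $\frac s2w$ always restores completeness.

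## 7. Perturbation of the leaves

In this section $W$ has bounded geometry, and $c$ denotes constants that do not depend on the point considered. For $x\in\overline\Omega$, the linear form $\xi_x(y,t)=t-x\cdot y$ is nonnegative on $C$.

**Lemma 7.1.** *Let $N=\mathbf N(x)$ and let $\xi$ be a linear form which is nonnegative on $C$. Then*
$$|A_Nv|\le \frac{c}{|w(x)|},\qquad \|\xi\circ A_N^{-1}\|\le c\,\xi(N).$$

*Proof.* The cone $A_NC$ contains the cone over $\operatorname{gr}(h_N|_B)$, and hence a ball of fixed radius around $v=A_NN$. This gives the second inequality.

The uniform $C^3$ bounds give $\rho>0$ with $h_N\ge1+\rho^2/4$ on $\{|y|=\rho\}$. Since $v+A_NC$ lies above $\operatorname{gr}h_N$, it follows that $A_NC\subset\{|y|\le4t/\rho\}$. The form $t\circ A_N$ equals $1$ on the tangent hyperplane of $W$ at $N$, so it is $\xi_x/|w(x)|$. As $\xi_x(v)=1$, the first inequality follows. ∎

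Fix an admissible domain $D$ and a leaf $\Sigma=\Sigma_s$. At $X\in\Sigma$, use the affine coordinates $Y\mapsto A_{N(X)}(Y-X)$. In them, $\Sigma$ is the graph of a function $f$ with $f(0)=0$ and $Df(0)=0$, and $w$ is replaced by $h_{N(X)}^*$. The latter is uniformly convex, with uniform $C^m$ bounds, on a fixed neighborhood of $0$.

The eigenvalues of $S$ lie in $[0,n/s]$, so $D^2f$ is uniformly bounded as long as $Df$ stays in that neighborhood. It therefore stays there on a ball of fixed radius. Schauder estimates then give uniform $C^m$ bounds for $f$ on a smaller fixed ball, which we call the *chart at $X$*.

The map $A_N$ is determined up to $O(n)$ by the $2$-jet of $W$ at $N$. Hence, if $X'$ lies in the chart at $X$, then $A_{N(X')}A_{N(X)}^{-1}$ and its inverse are uniformly bounded. So the transition maps are uniformly bounded in every $C^m$. Let $\mathcal B^m$ be the Banach space of functions on $\Sigma$ whose $C^{m,1/2}$ norms in these charts are uniformly bounded.

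**Lemma 7.2.** *Let $Z:\Sigma\to\mathbb R^{n+1}$ be smooth and bounded. Suppose that the derivatives of $A_{N(X)}Z$ of each positive order, in the chart at $X$, are bounded independently of $X$. Fix $m\ge2$. For $(\varepsilon,s')$ near $(0,s)$ there is $\zeta\in\mathcal B^m$ with $|\zeta|\le\frac s{2n}$, depending smoothly on $(\varepsilon,s')$ and vanishing at $(0,s)$, such that*
$$\iota(X)=X+\zeta(X)N(X)+\varepsilon Z(X)$$
*parametrizes the graph of a solution $g$ of (1.3) with $H=1/s'$. The function $g-f_0$ is bounded, and $g=f_{s'}$ if $\varepsilon=0$.*

*Proof.* For small $(\zeta,\varepsilon)\in\mathcal B^m\times\mathbb R$, the map $\iota$ is, in every chart and up to a translation, uniformly $C^{m,1/2}$-close to the inclusion. So it is a spacelike immersion, and its mean curvature defines a smooth map from a neighborhood of $(0,0)$ to $\mathcal B^{m-2}$.

The derivative of this map in $\zeta$ at $(0,0)$ is a uniformly elliptic operator $J$ with uniformly smooth coefficients. A constant $\zeta$ replaces $S$ by $S(I+\zeta S)^{-1}$, so the zeroth-order coefficient of $J$ is
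$$-\tfrac1n\operatorname{tr}S^2\le-s^{-2}.$$

We claim that $J:\mathcal B^m\to\mathcal B^{m-2}$ is an isomorphism. To solve $J\zeta=F$, solve the Dirichlet problem with zero boundary values on an exhaustion of $\Sigma$. The maximum principle gives $|\zeta|\le s^2\|F\|_\infty$, and interior Schauder estimates give a limit in $\mathcal B^m$. If $J\zeta=0$ and $\sup\zeta>0$, take a limit in the charts along a maximizing sequence. The limit has a positive interior maximum, contradicting the sign of the zeroth-order coefficient. The same applies to $-\zeta$, and the claim follows. The implicit function theorem now provides $\zeta$.

Next let $X=(y,f_s(y))$ and $x=Df_s(y)$, and let $|a|\le\frac s{2n}$. By (5.1), $u_s+aw$ is a convex function plus $\frac s{2n}w$, and it lies between $\psi+2sw$ and $\psi$. We have
$$y':=y+aDw(x)\in\partial(u_s+aw)(x).$$
So $X+aN(X)$ is the point over $y'$ of the graph of $(u_s+aw)^*$, and the slope there is $x$. In particular it lies between $\operatorname{gr}f_0$ and $\operatorname{gr}b_{2s}$.

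If $y'$ stays in a bounded set, then (4.3) and Lemma 4.2 confine $x$ to a compact subset of $\Omega$, uniformly in $a$. So $y$ is bounded too. Therefore $X\mapsto X+\zeta N$ is proper, and so is $\iota$ because $Z$ is bounded.

By Section 2, $\iota$ parametrizes an entire graph $\operatorname{gr}g$, which is smooth by elliptic regularity. The bounds above show that $g-f_0$ is bounded. If $\varepsilon=0$, they give $f_0\le g\le b_{2s}$, so $g=f_{s'}$ by Proposition 6.1. ∎

*Proof of part (5) of Theorem 3.1.* Lemma 7.2, with $Z=0$ and $m$ arbitrary, shows that $f_s(y)$ is smooth in $(y,s)$. Convexity in $s$ gives $\partial_sf_s\ge(f_s-f_0)/s>0$. So $T$, defined by $t=f_T(y)$, is a smooth submersion. ∎

*Proof of part (3) of Theorem 3.2.* The boundary $\partial\Omega$ contains a segment. After a linear change of the horizontal coordinates, we may take it to be $[p-e_2,p+e_2]$ with $p=e_1$. Let $q=-ae_1$, $a>0$, be the other point of $\partial\Omega$ on the line $\mathbb Re_1$.

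Take for $D$ the wedge with $f_0(y)=\max(y_1,-ay_1)$. Then $\psi=0$ on $[q,p]$ and $\psi=+\infty$ elsewhere. The function $b_{s/n}$ depends only on $y_1$. Its gradient $x\in(q,p)$ is determined by
$$y_1=\tfrac sn\,\partial_1w(x). \tag{7.1}$$
Differentiating shows that $H[b_{s/n}]=1/s$, so $f_s=b_{s/n}$. As $y_1\to+\infty$, we have $x\to p$ and $f_s-y_1\to0$.

On $\{y_1\ge1\}$ we can write $x=(1-\mu)q+\mu p$ with $\mu$ bounded below by a positive constant. Since $\xi_x=(1-\mu)\xi_q+\mu\xi_p$ and $\xi_x(N)=|w(x)|$, it follows that
$$0\le\xi_p(N)\le c\,|w(x)|\qquad\text{on }\Sigma\cap\{y_1\ge1\}. \tag{7.2}$$

Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,+\infty)$, and put
$$Z=\chi(y_1)\sin(y_2)\,v.$$
We check the hypothesis of Lemma 7.2 in three kinds of charts.

- In a chart contained in $\{y_1<0\}$, we have $Z=0$.
- On the strip $\{0\le y_1\le1\}$, the normal $N$ ranges over a compact set. So in a chart meeting the strip, $A_N$ and $A_N^{-1}$ are uniformly bounded, and the hypothesis holds.
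- For a chart contained in $\{y_1>1\}$, write $2y_2=\xi_{p-e_2}-\xi_{p+e_2}$. These two forms are nonnegative on $C$ and their sum is $2\xi_p$. By Lemma 7.1 and (7.2), the derivatives of $\sin y_2$ of positive order are $O(|w(x)|)$ in the chart, where $x$ is the slope at its center. Since $|A_Nv|\le c/|w(x)|$, the hypothesis holds again.

Let $g$ be the solution given by Lemma 7.2 for $s'=s$ and a small $\varepsilon>0$. Suppose $g$ is convex. Since $g-f_0$ is bounded, $g$ is bounded on each hyperplane $\{y_1=\text{const}\}$, so it depends only on $y_1$. The decreasing function $g-y_1$ then has a limit as $y_1\to+\infty$.

Now let $X\in\Sigma$ go to infinity with $y_1\to+\infty$ and $y_2$ fixed. By (7.1), the first coordinate of $\iota(X)$ is $y_1+\zeta\,\partial_1w(x)\ge y_1/2$, which tends to $+\infty$. By (7.2),
$$\xi_p(\iota(X))=(f_s-y_1)+\zeta\,\xi_p(N)+\varepsilon\sin y_2\ \longrightarrow\ \varepsilon\sin y_2.$$
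On $\operatorname{gr}g$, the form $\xi_p$ equals $g-y_1$. Its limit thus depends on $y_2$, a contradiction. So $g$ is not convex. ∎

*Proof of Corollary B.* The linear parts of $\Gamma$ preserve the Cheng–Yau hypersphere. By uniqueness, $\Gamma$ preserves each leaf, so $T$ descends to $D/\Gamma$.

Consider an inextendible causal curve in $D$, that is, one with tangent vectors in $\overline C\setminus\{0\}$, and let $P$ be a point on it. The function $t-f_s(y)$ increases strictly along the curve, so the curve meets $\Sigma_s$ at most once. The sets
$$(P+\overline C)\cap\{t\le f_s\}\qquad\text{and}\qquad(P-\overline C)\cap\{t\ge f_s\}$$
are compact subsets of $D$. For the first this is Lemma 6.2, and for the second it holds because $\Sigma_s$ lies above a spacelike hyperplane. A causal curve confined to a compact set has an endpoint there, so our curve leaves the first set in the future and the second in the past. Hence it meets $\Sigma_s$. Thus the leaves are Cauchy hypersurfaces in $D$, and so also in $D/\Gamma$.

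Finally, let $M\subset D/\Gamma$ be a closed connected spacelike hypersurface of constant mean curvature $H$. Comparing $M$ with the leaves at the extrema of $T|_M$ gives
$$\frac1{\min_MT}\le H\le\frac1{\max_MT}.$$
So $T$ is constant on $M$, and $M$ is a leaf. ∎
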